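\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{planethm}{Plane Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\title{Surface maps with prescribed degree growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove a converse to the theorem of Boucksom, Favre and Jonsson on
  degree growth. Along an arithmetic progression, any sequence that
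  strictly satisfies their estimates agrees for arbitrarily many steps
  with the degree sequence of a noninvertible surface map of the
  corresponding topological degree. A linearly recurrent integer
  sequence of this kind is realized for all iterates. We also realize
  linearly recurrent sequences as the ordinary degrees of plane
  rational maps.
\end{abstract}

\maketitle

\section*{Introduction}
Consider a dominant meromorphic selfmap $F$ of a compact K\"ahler
surface $X$, and a K\"ahler class $\om$ with $(\om^2)=1$. The
\emph{degree sequence} of $F$ is $\deg_\om(F^n):=(F^{n*}\om\cdot\om)$.
Write $\la_1$ for its exponential growth rate and $\la_2$ for the
topological degree. When $\la_1^2>\la_2$, Boucksom, Favre and
Jonsson~\cite{BFJ} proved that
\begin{equation}\label{eq:bfj}\tag{$*$}
  \deg_\om(F^n)=b\la_1^n+O(\la_2^{n/2}).
\end{equation}
Moreover $b\ge1/2$, because $2\deg_\om(F^n)$ is submultiplicative. We
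show that, up to iteration and away from the cases of equality,
noninvertible maps obey no further constraint on any finite range of
iterates.

\begin{mainthm}
  Let $\delta\ge2$ be an integer and $(a_n)_{n\ge1}$ a real sequence
  with
  \begin{equation*}
    a_n=b\la^n+O(\rho^n),\qquad b>\tfrac12,\qquad
    0<\rho<\sqrt\delta<\la.
  \end{equation*}
  \begin{itemize}
  \item[(i)] Given $K$, for every large enough integer $N$ there exist
    a smooth rational surface $X$, a K\"ahler class $\om$ with
    $(\om^2)=1$ and a rational map $F:X\dashrightarrow X$ such that
    $\la_2(F)=\delta^N<\la_1(F)^2$ and
    \begin{equation*}
      \deg_\om(F^n)=a_{Nn}\quad\text{for }1\le n\le K.
    \end{equation*}
  \item[(ii)] Suppose that $(a_n)$ satisfies a linear recurrence whose
    characteristic polynomial is monic with integer coefficients, has
    $\la$ as a simple root, and has all its other roots in
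    $\{|z|<\sqrt\delta\}$. Then the same holds with
    $\deg_\om(F^n)=a_{Nn}$ for all $n\ge1$.
  \end{itemize}
\end{mainthm}

The hypothesis in~(ii) is automatic when $(a_n)$ is a linearly
recurrent sequence of integers: by Fatou's lemma its minimal polynomial
qualifies. Some such hypothesis is needed, since $\la_1$ takes only
countably many values on rational surfaces~\cite{BF}. Passing to a
progression is needed too, as the assumptions of~(i) say nothing about
the first terms. By~\eqref{eq:bfj}, neither of the thresholds $1/2$ and
$\sqrt\delta$ can be improved.

The ordinary degree on $\P^2$ is submultiplicative, so there $b\ge1$.
This threshold is also sharp.

\begin{planethm}
  Let $(a_n)$ be a linearly recurrent sequence of integers with
  $a_n=b\la^n+O(\rho^n)$, where $b>1$ and $\la>\rho\ge1$. For every
  large enough $N$ there is a dominant rational map
  $F:\P^2\dashrightarrow\P^2$ such that $\deg(F^n)=a_{Nn}$ for all
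  $n\ge1$.
\end{planethm}

In particular, all large powers of any Perron number are dynamical
degrees of plane maps. Corollary~\ref{cor:pairs} describes the
topological degrees that can accompany them.

The question of which sequences occur goes back to Bonifant and
Forn{\ae}ss~\cite{BF} and is recalled in the introduction
of~\cite{BFJ}. Most of the general results since then are restrictions.
Dang and Favre~\cite{DaF} extended the spectral gap
behind~\eqref{eq:bfj} to higher dimension, and further estimates valid
in all dimensions are due to Xie~\cite{Xie} and Hu~\cite{Hu}. Special
classes of surface maps are much more constrained. For polynomial maps
of the plane $\la_1$ has degree at most two over $\Q$~\cite{FJ}, and
for birational maps it is $1$, a Salem number or a Pisot
number~\cite{DF,BC}.

In the direction of existence, Uehara~\cite{Ue} determined the
dynamical degrees of rational surface automorphisms. Blanc and van
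Santen~\cite{BvS} realized every weak Perron number by a polynomial
automorphism, in a dimension depending on the number. Bell, Diller and
Jonsson~\cite{BDJ} found a plane map with transcendental $\la_1$. These
results concern the growth rate. Here the dimension is two, and we
prescribe the sequence itself together with the topological degree. The
statements are analogous to Lind's realization of Perron numbers by
nonnegative matrices~\cite{Lind} and to Huh's realization, up to a
multiple, of log-concave sequences as multidegrees~\cite{Huh}.

The maps in the Main Theorem are second order recurrences
$F(x,y)=(y,R(x,y))$. Their degrees are governed by the orbits of the
lines they contract. Computing degrees from such orbits is a familiar
technique, used for instance by Bedford and Kim~\cite{BK} and by
Halburd~\cite{Hal}. We run it backwards. We design finite orbits, called
chains, each of which adds a known polynomial to the denominator or to
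the numerator of the generating series of the degrees. Many chains are
then inserted in a single map by interpolation. A chain can multiply an
order of vanishing by nearly $\sqrt{\la_2}$ at each step, which is why
the whole range allowed by~\eqref{eq:bfj} is reached. The Plane Theorem
uses a different construction, based on Cox's description of maps to
toric varieties~\cite{Cox}.

There are three sections. The first introduces chains and computes
their effect on degrees. The second chooses the chains and the K\"ahler
class, and proves the Main Theorem. The third is devoted to the plane.

\smallskip
\noindent\emph{Remark on the scope}. All the surfaces and maps we
construct are defined over $\Q$. We do not treat birational maps, nor
the cases of equality in the inequalities above, and the Plane Theorem
does not prescribe the topological degree. We also do not determine
which infinite sequences without a linear recurrence occur.

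\section{Recurrences with prescribed singularities}

\subsection{Models without contracted curves}\label{ss:stable}
Let $Y$ be a normal $\Q$-factorial projective surface and
$F:Y\dashrightarrow Y$ a rational map that contracts no curve. Then $F$
is dominant, and sends each prime divisor $D$ onto a prime divisor with
some ramification index $r(D)$. We have
\begin{equation*}
  F^*D'=\sum_{F(D)=D'}r(D)\,D
\end{equation*}
for every prime divisor $D'$. Ramification indices are multiplicative,
so $(F^n)^*=(F^*)^n$. If $Y\to X$ is a birational morphism, the
projection formula shows that degrees with respect to a class on $X$
can be computed with its pullback to $Y$.

\subsection{Chains}
Let $(x,y)$ be coordinates on $\P^1\times\P^1$. We call $\{y=c\}$ a
\emph{row} and denote its class by $H$. The class of $\{x=c\}$ is
denoted by $V$. Fix integers $e\ge2$ and $d\ge1$. We consider maps
\begin{equation*}
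  F(x,y)=\Bigl(y,\frac{A(x,y)}{B(x,y)}\Bigr),
\end{equation*}
where $A$ and $B$ have degree at most $e$ in $x$ and at most $d$ in
$y$. We regard them as sections of $eV+dH$.

\begin{defi}
  A \emph{chain} of length $k$ consists of rows $y=c_1,\dots,y=c_k$,
  with $c_j\in\Q$, and of positive integers $q_1,\dots,q_k$. For
  $j\ge2$, the $j$th row is \emph{marked} by the polynomial
  $\phi_j=x-c_{j-1}$ and the weight $p_j=q_{j-1}$. In a \emph{closed}
  chain, $k\ge2$ and the first row is unmarked. In an \emph{open}
  chain, the first row is marked by a nonconstant polynomial
  $\phi_1\in\Q[x]$ with simple rational roots and by the weight
  $p_1=1$.

  Every row has a type. The last row is a \emph{sink}, and an unmarked
  row is a \emph{source}. In a \emph{plain} chain the remaining rows
  are \emph{relays}. A \emph{twisted} chain has at least two marked
  rows, and its first marked row is a \emph{switch} instead of a relay.
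\end{defi}

The type prescribes $A$ and $B$ near the row. For the $j$th row write
$s=y-c_j$ and $c'=c_{j+1}$, and omit the index from $\phi,p,q$. We
require that, modulo $s^{q+1}$,
\begin{equation}\label{eq:local}
  \begin{array}{lll}
    \text{source:}& A-c'B\equiv s^qx, & B\equiv1;\\
    \text{relay:} & A-c'B\equiv s^q+\phi^{pq},\quad & B\equiv1;\\
    \text{switch:}& A-c'B\equiv s^q, & B\equiv\phi^{pq};\\
    \text{sink:}  & A\equiv s^q+\phi^{pq+1}, & B\equiv\phi^{pq}.
  \end{array}
\end{equation}
A \emph{system} is a finite set of chains in which all the numbers
$c_j$, together with all the roots of the polynomials $\phi_1$, are
pairwise distinct. It is \emph{admissible} if
\begin{equation}\label{eq:adm}
  \sum_{\text{rows}}(q+1)\le d,
  \qquad
  (pq+1)\deg\phi\le e\ \text{ for every marked row}.
\end{equation}

\begin{lem}\label{lem:interp}
  For any admissible system there are $A,B\in\Q[x,y]$
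  satisfying~\eqref{eq:local}, with no common component as sections of
  $eV+dH$, such that $A/B$ is nonconstant on every row outside the
  system. The map $F$ has topological degree $e$.
\end{lem}
\begin{proof}
  Put $\Pi(y)=\prod(y-c_j)^{q_j+1}$, the product being over all rows of
  the system. By~\eqref{eq:adm} and the Chinese remainder theorem, the
  solutions of~\eqref{eq:local} form a nonempty affine space $S$
  defined over $\Q$. To a solution we may add $y^i\Pi(y)$ times any
  pair of polynomials in $x$ of degree at most $e$, for
  $0\le i\le d-\deg\Pi$. Hence restriction to any row outside the
  system, including $y=\infty$, maps $S$ onto the space of pairs of
  binary forms of degree $e$.

  Linearly dependent pairs have codimension $e\ge2$ in that space, and
  rows depend on one parameter. A general point of $S$ therefore gives
  independent forms on every row outside the system. It also gives
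  coprime forms on a general row, so $F$ has topological degree $e$ and
  any common component of $A$ and $B$ is a row. Rows outside the system
  have just been excluded, and $B$ does not vanish identically on a row
  of the system. Finally, rational points are Zariski dense in $S$.
\end{proof}

\subsection{The action on divisors}
Fix such a map $F$. On each marked row, perform at every zero of $\phi$
the weighted blowup with weights $(1,p)$ in the local coordinates
$(\phi,s)$. The centers are distinct, and we obtain a projective
surface $Y$ with cyclic quotient singularities. In a given chain, let
$E_j$ be the sum of the exceptional curves over the $j$th row. Along
each of these curves, $\ord\phi=1$, $\ord s=p$, and $\phi^p/s$
restricts to a nonconstant function. We still write $V$ and $H$ for the
pullbacks of these classes to $Y$.

\begin{prop}\label{prop:pull}
  The map $F$ contracts no curve of $Y$. We have
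  \begin{equation*}
    F^*V=H,\qquad F^*H=eV+dH-\sum p_jq_jE_j,
  \end{equation*}
  where the sum is over all sinks and switches. In each chain,
  \begin{equation*}
    F^*E_{j+1}=
    \begin{cases}
      H&\text{if the $j$th row is a source},\\
      p_jE_j&\text{if it is a relay},\\
      H-p_jE_j&\text{if it is a switch}.
    \end{cases}
  \end{equation*}
  In an open chain, every component of $E_1$ has zero pullback.
\end{prop}
\begin{proof}
  Since $x\circ F=y$, a prime divisor $D$ of $Y$ whose image in
  $\P^1\times\P^1$ is a point $(c,c')$ must lie over the row $y=c$. By
  Lemma~\ref{lem:interp}, this row belongs to the system.

  Suppose that $D$ lies over the $j$th row of a chain. Set
  $u=x-c_j$ and $v=y-c_{j+1}$, so that $u\circ F=s$. If
  $(v/u^{q})\circ F$ restricts to a nonconstant function on $D$, then
  $F$ maps $D$ onto $E_{j+1}$ with ramification index $\ord_Ds$.
  Indeed, monomials in $u,v$ of the same $(1,q)$-weight cannot cancel
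  along $D$, so $\ord_D$ induces $\ord_D(s)$ times the monomial
  valuation defining $E_{j+1}$. We now inspect~\eqref{eq:local}.

  At a source, $(v/u^q)\circ F$ restricts to $x$ on the row. The row,
  whose class is $H$, thus maps onto $E_{j+1}$ with index one.

  At a relay, the same function restricts to $1+(\phi^p/s)^q$ on each
  component of $E_j$. These components map onto $E_{j+1}$ with index
  $p$. On the row itself $A/B=c'+\phi^{pq}$ is nonconstant.

  At a switch, the function restricts to $\phi^{-pq}$ on the strict
  transform of the row. This curve has class $H-pE_j$ and maps onto
  $E_{j+1}$ with index one. On each component of $E_j$ the function
  $A/B=c'+(s/\phi^p)^q$ is nonconstant.

  At a sink, $A/B$ restricts to $\phi$ on the row and to $(s/\phi^p)^q$
  on the components of $E_j$. Both are nonconstant.

  Hence no curve is contracted, and we have listed all the curves that
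  map onto exceptional curves. This gives the pullbacks of the latter.
  The formula for $F^*V$ is clear. Finally, $\min(\ord A,\ord B)$
  equals $pq$ along the exceptional curves over sinks and switches, and
  vanishes along every other curve of $Y$. This gives $F^*H$.
\end{proof}

\subsection{The generating series}
Let $\Sigma$ be the set of centers on the first rows of the open
chains, and $X$ the ordinary blowup of $\P^1\times\P^1$ along $\Sigma$.
This surface is smooth and dominated by $Y$. Consider a class
\begin{equation}\label{eq:omega}
  \om=\alpha V+\beta H-\sum_{o\in\Sigma}\eps_oE_o
\end{equation}
on $X$, where $E_o$ is the exceptional curve over $o$.

\begin{lem}\label{lem:ample}
  If $\beta>0$, $0<\eps_o<\beta$ for all $o$, and $\sum\eps_o<\alpha$,
  then $\om$ is K\"ahler.
\end{lem}
\begin{proof}
  The conditions are open and linear, so by convexity we may assume
  that $\om$ is rational. The points of $\Sigma$ have distinct
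  $x$-coordinates, so each $V-E_o$ is the class of an irreducible
  curve. We have $(\om\cdot E_o)=\eps_o>0$ and
  $(\om\cdot(V-E_o))=\beta-\eps_o>0$. The expression
  \begin{equation*}
    \om=\beta H+\Bigl(\alpha-\sum\eps_o\Bigr)V+\sum\eps_o(V-E_o)
  \end{equation*}
  shows that $\om$ is positive on all other curves, and then that
  $(\om^2)>0$. The Nakai--Moishezon criterion applies.
\end{proof}

The \emph{mass} $\mu$ of an open chain is the sum of the $\eps_o$ over
its first row. We attach two polynomials to each chain:
\begin{equation}\label{eq:table}
  \begin{array}{l|l|l}
    &C(z)&D(z)\\ \hline
    \text{closed plain}&q_1\cdots q_kz^k&0\\
    \text{closed twisted}&
      q_1q_2z^2+q_2\cdots q_kz^{k-1}-q_1\cdots q_kz^k&0\\
    \text{open plain}&0&\mu\,q_1\cdots q_kz^k\\
    \text{open twisted}&q_1\cdots q_kz^k&\mu(q_1z-q_1\cdots q_kz^k)
  \end{array}
\end{equation}

\begin{prop}\label{prop:series}
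  For $n\ge1$, the number $(F^{n*}\om\cdot\om)$ is the coefficient of
  $z^n$ in $(\beta+\alpha z)h(z)$, where
  \begin{equation*}
    h(z)=\frac{\alpha+e\beta z-\sum D(z)}{1-dz-ez^2+\sum C(z)}
  \end{equation*}
  and the sums run over the chains of the system.
\end{prop}
\begin{proof}
  For a class $\gamma$ on $Y$ put
  $[\gamma]=\sum_{n\ge0}(F^{n*}\gamma\cdot\om)z^n$. By
  \S\ref{ss:stable}, $[\gamma]=(\gamma\cdot\om)+z[F^*\gamma]$. Set
  $h=[H]$. Since $F^*\om=\alpha H+\beta F^*H$, it suffices to prove the
  formula for $h$. Proposition~\ref{prop:pull} gives $[V]=\beta+zh$ and
  \begin{equation*}
    (1-dz-ez^2)h+z\sum p_jq_j[E_j]=\alpha+e\beta z,
  \end{equation*}
  the sum being over sinks and switches. We check that each chain
  contributes $Ch+D$ to $z\sum p_jq_j[E_j]$.

  We have $(E_j\cdot\om)=0$ for $j\ge2$. So if the rows
  $j,\dots,k-1$ are relays (there are none when $j=k$), the sink
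  contributes
  \begin{equation*}
    p_jq_j\cdots q_kz^{k-j+1}[E_j].
  \end{equation*}
  In a closed chain $[E_2]=zh$, and in an open chain $[E_1]=\mu$. This
  settles the plain chains. In a closed twisted chain the switch
  contributes $q_1q_2z^2h$, and $[E_3]=z(1-q_1z)h$. In an open twisted
  chain it contributes $q_1z\mu$, and $[E_2]=z(h-\mu)$. Adding the
  contribution of the sink gives~\eqref{eq:table} in both cases.
\end{proof}

\section{Realizing a sequence}
We keep the notation of the Main Theorem. After increasing $\rho$ we
may assume that $\max(1,\delta/\la)<\rho<\sqrt\delta$ and, in
case~(ii), that $\rho$ exceeds the moduli of the roots other than
$\la$. Choose $\rho<\kappa_0<g_0<\sqrt\delta$ and set
\begin{equation*}
  \La=\la^N,\quad\sigma=\rho^N,\quad e=\delta^N,\quad
  \kappa=\lceil\kappa_0^N\rceil,\quad g=\lceil g_0^N\rceil.
\end{equation*}
All estimates refer to $N\to\infty$, and $u\ll v$ means $u=o(v)$. Thus
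\begin{equation}\label{eq:scales}
  1\ll\sigma\ll\kappa\ll g\ll\sqrt e\ll\La,\qquad e\ll\La\sigma.
\end{equation}
A subscript $k$ on a polynomial denotes its coefficient of $z^k$.

Fix $r\ge1$. Suppose that for each $N$ we are given $P\in\Z[z]$, of
degree at most $r$, such that
\begin{equation}\label{eq:P}
  \frac{P(z)}{1-\La z}\equiv1+\sum_{k=1}^rO(\sigma^k)z^k
  \pmod{z^{r+1}}.
\end{equation}
Then $P_1=-\La+O(\sigma)$, and $P_k=O(\La\sigma^{k-1})$ for all
$k\ge0$. We first build a map whose generating series has denominator
$(1-\kappa z)P$. The extra factor creates a large positive coefficient
of $z^2$, which absorbs the terms $q_1q_2z^2$ in~\eqref{eq:table}. The
choice of $\om$ will then cancel this factor.

\subsection{The denominator}
Put $Q=(1-\kappa z)P$ and $d=-Q_1$. Then
\begin{equation}\label{eq:Q}
  d\sim\La,\qquad Q_2\sim\La\kappa,\qquad
  Q_k=O(\La\kappa^{k-1})\quad(k\ge3).
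\end{equation}
Set also
\begin{equation*}
  \Theta=\frac{\La\kappa}{g^2},\qquad
  \nu=\Bigl\lceil\frac{\La\kappa}{g\sqrt e}\Bigr\rceil,\qquad
  w=\Bigl\lfloor\frac e{2g}\Bigr\rfloor.
\end{equation*}
By~\eqref{eq:scales},
\begin{equation}\label{eq:nu}
  1\ll\nu\ll\Theta,\qquad \Theta g\ll\La,\qquad \La\kappa/g\ll\nu w.
\end{equation}
Take $\nu$ open plain chains of each length $1,\dots,r$, and $\nu$ open
twisted chains of each length $2,\dots,r$. In all of them let every
$q_j$ equal $g$ and let $\deg\phi_1=w$.

\begin{lem}\label{lem:den}
  For large $N$, one can add closed chains to these open chains so as
  to obtain an admissible system with $1-dz-ez^2+\sum C=Q$.
\end{lem}
\begin{proof}
  The polynomials $C$ of the closed chains must add up to
  \begin{equation*}
    T=Q-1+dz+ez^2-\nu\sum_{k=2}^r(gz)^k\in z^2\Z[z].
  \end{equation*}
  Its degree is at most $r+1$. By~\eqref{eq:scales}, \eqref{eq:Q}
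  and~\eqref{eq:nu},
  \begin{equation}\label{eq:T}
    T_2\sim\Theta g^2,\qquad T_k=o(\Theta g^k)\quad(k\ge3).
  \end{equation}
  Expanding in base $g$, we see that any integer $m\ge0$ is a sum of at
  most $m/g^k+k$ products $q_1\cdots q_k$ with $1\le q_j\le g$.

  We eliminate $T_{r+1},\dots,T_3$ in this order. At step $k$, write
  $|T_k|$ as a sum of $o(\Theta)$ such products. Introduce the
  corresponding closed chains of length $k$, plain if $T_k>0$ and
  twisted if $T_k<0$, and subtract their polynomials from $T$. This
  cancels $T_k$. The only other coefficients affected are $T_{k-1}$ and
  $T_2$, which change by $o(\Theta g^{k-1})$ and $o(\Theta g^2)$. Hence
  \eqref{eq:T} persists. At the end $T=T_2z^2$ with
  $T_2\sim\Theta g^2>0$, and $O(\Theta)$ closed plain chains of length
  two remove it.

  Choose distinct rational numbers for the rows and for the roots of
  the $\phi_1$. There are $O(\Theta)$ chains, each of length at most
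  $r+1$, so $\sum(q+1)=O(\Theta g)=o(d)$. On a marked row,
  $(pq+1)\deg\phi$ is either $(g+1)w\le e$ or at most $g^2+1\le e$.
  Thus~\eqref{eq:adm} holds.
\end{proof}

From now on $F$ and $X$ are the map and the surface associated to this
system. We have $\la_2(F)=e=\delta^N$.

\subsection{The numerator}
Fix a compact interval $I\subset(0,\infty)$ containing $2b-1$ in its
interior.

\begin{lem}\label{lem:num}
  Let $\alpha,\beta>0$ satisfy $\alpha/(\beta\La)\in I$, and let
  $J=1+\sum_{k=1}^{r-1}J_kz^k$ be a real polynomial with
  $|J_k|\le L\sigma^k$, where $L$ is a fixed constant. For large $N$
  there is a K\"ahler class $\om$ on $X$, depending continuously on
  $(\alpha,\beta,J)$, such that $(\om^2)=(2+o(1))\alpha\beta$ and
  $(F^{n*}\om\cdot\om)$ is, for all $n\ge1$, the coefficient of $z^n$
  in
  \begin{equation*}
    \alpha(\beta+\alpha z)J(z)/P(z).
  \end{equation*}
  The threshold for $N$ and the term $o(1)$ are uniform in
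  $(\alpha,\beta,J)$.
\end{lem}
\begin{proof}
  We take $\om$ of the form~\eqref{eq:omega}. By
  Proposition~\ref{prop:series} and Lemma~\ref{lem:den}, we need
  $\sum D$ to equal
  \begin{equation*}
    \alpha+e\beta z-\alpha(1-\kappa z)J(z)=:\sum_{k=1}^rm_k(gz)^k.
  \end{equation*}
  Since $e\beta/\alpha=O(e/\La)=o(\kappa)$, we have
  $m_1\sim\alpha\kappa/g$. For $k\ge2$ we have
  $m_k=O(\alpha\kappa^k/g^k)=o(m_1)$.

  Give total mass $m_1/r$ to the plain chains of length one. For
  $2\le k\le r$, give total mass $m_1/r$ to the open twisted chains of
  length $k$ and total mass $m_1/r+m_k$ to the open plain chains of
  length $k$. By~\eqref{eq:table}, $\sum D$ then has the required
  value. These masses are positive and are $O(\alpha\kappa/g)$.

  Distribute each mass equally among the $\nu w$ points of $\Sigma$
  that carry it. Then $\sum\eps_o=O(\alpha\kappa/g)=o(\alpha)$, and
  by~\eqref{eq:nu}
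  \begin{equation*}
    0<\eps_o=O\Bigl(\frac{\beta\La\kappa}{g\nu w}\Bigr)=o(\beta).
  \end{equation*}
  Lemma~\ref{lem:ample} shows that $\om$ is K\"ahler. Finally
  $(\om^2)=2\alpha\beta-\sum\eps_o^2$, and
  $\sum\eps_o^2\le(\max\eps_o)\sum\eps_o=o(\alpha\beta)$.
\end{proof}

\subsection{Degree sequences}
\begin{proof}[Proof of the Main Theorem]
  We first choose $P$. In case~(i), take $r=K+1$, start from $u_0=1$
  and define
  \begin{equation*}
    P_k=-\lfloor\La u_{k-1}\rfloor,\qquad u_k=\La u_{k-1}+P_k\in[0,1)
    \qquad(1\le k\le r).
  \end{equation*}
  With $P_0=1$, the $u_k$ are the coefficients of $P/(1-\La z)$,
  so~\eqref{eq:P} holds. In case~(ii), let $\zeta_1=\la,\dots,\zeta_r$
  be the roots of the characteristic polynomial, with multiplicity, and
  take $P=\prod(1-\zeta_i^Nz)\in\Z[z]$. Again~\eqref{eq:P} holds.

  Let $\tau\in I$ and $t=\tau\La$. Write $a_{Nn}=b\La^n+v_n$, so that
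  $v_n=O(\sigma^n)$ uniformly in $n\ge1$. For $n\ge0$ set
  \begin{equation}\label{eq:y}
    y_n=\frac{b\La^{n+1}}{\La+t}-\sum_{j\ge1}(-t)^{-j}v_{n+j}
    =\frac{b\La^n}{1+\tau}+O\Bigl(\frac{\sigma^{n+1}}\La\Bigr).
  \end{equation}
  For large $N$ the series converges uniformly in $\tau$, and
  \begin{equation}\label{eq:ya}
    y_n+ty_{n-1}=a_{Nn}\qquad(n\ge1).
  \end{equation}
  As $y_0=b/(1+\tau)+o(1)$ is positive, we can define $\alpha,\beta>0$
  by $\alpha=t\beta$ and $\alpha\beta=y_0$. Put $y(z)=\sum y_nz^n$, and
  let $J$ be the polynomial of degree less than $r$ with
  \begin{equation*}
    J\equiv P\,y/y_0\pmod{z^r}.
  \end{equation*}
  Then $J_0=1$, and $J_k=O(\sigma^k)$ uniformly in $\tau$. Indeed, the
  main term of~\eqref{eq:y} contributes $O(\sigma^k)$ by~\eqref{eq:P}.
  So does the error term, because $P_i=O(\La\sigma^{i-1})$.

  Lemma~\ref{lem:num} now yields a K\"ahler class $\om$, depending
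  continuously on $\tau\in I$, with
  \begin{equation*}
    (\om^2)=\frac{2b}{1+\tau}+o(1).
  \end{equation*}
  Since $2b-1$ is interior to $I$, for large $N$ we can choose $\tau$
  so that $(\om^2)=1$. For $n\ge1$, the degree $\deg_\om(F^n)$ is then
  the coefficient of $z^n$ in
  \begin{equation*}
    G(z)=y_0(1+tz)J(z)/P(z).
  \end{equation*}
  We have $G\equiv(1+tz)y\pmod{z^r}$, so~\eqref{eq:ya} gives
  $\deg_\om(F^n)=a_{Nn}$ for $1\le n<r$. Moreover $P(z/\La)\to1-z$ and
  $J(z/\La)\to1$, so the pole of $G$ closest to the origin is
  $(1+o(1))/\La$. Hence $\la_1(F)\sim\La\gg\sqrt e$. This proves~(i).

  In case~(ii), both $(a_{Nn})_{n\ge1}$ and $(\La^n)$ satisfy the
  recurrence of order $r$ with coefficients $P_k$. So does
  $(v_n)_{n\ge1}$, and by~\eqref{eq:y} so does $(y_n)_{n\ge0}$. Thus
  $Py$ is a polynomial of degree less than $r$, and $G=(1+tz)y$
  exactly. Therefore $\deg_\om(F^n)=a_{Nn}$ for all $n\ge1$.
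\end{proof}

\begin{cor}\label{cor:pairs}
  Let $\delta\ge2$ be an integer and $\la>\sqrt\delta$ a real algebraic
  integer with no conjugate of modulus exactly $\sqrt\delta$. The
  following are equivalent.
  \begin{itemize}
  \item[(a)] All the other conjugates of $\la$ have modulus less than
    $\sqrt\delta$.
  \item[(b)] For every large $N$, some rational selfmap of a smooth
    projective surface has $(\la_1,\la_2)=(\la^N,\delta^N)$ and has
    linearly recurrent degrees with respect to an ample line bundle.
  \end{itemize}
\end{cor}
\begin{proof}
  Assuming~(a), apply part~(ii) of the Main Theorem to $a_n=\la^n$. The
  resulting map contracts no curve of $Y$, so its degrees with respect
  to any class on $X$ are linearly recurrent by \S\ref{ss:stable}.

  Assume~(b), and let $\zeta$ be a conjugate of $\la$. The minimal
  polynomial of the degree sequence has rational coefficients.
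  By~\eqref{eq:bfj} it vanishes at $\la^N$, hence at $\zeta^N$, and its
  roots other than $\la^N$ have modulus at most $\delta^{N/2}$. If
  $|\zeta|>\sqrt\delta$, we get $\zeta^N=\la^N$ for two consecutive
  values of $N$, so $\zeta=\la$.
\end{proof}

\section{Maps of the plane}
On $\P^2$ the class $\om$ cannot be adjusted. We prescribe instead the
whole action of $F$ on the Picard group of a toric blowup.

\subsection{Prescribing the pullback}
Let $X$ be a smooth projective toric surface, with invariant curves
$D_i$ and corresponding primitive vectors $n_i\in\Z^2$. Assume that the
number of rays is odd. Then some $n_i$, say $n_0$, is not opposite to
any of the others.

\begin{prop}\label{prop:toric}
  Let $M$ be an endomorphism of $\Pic X$ such that every $MD_i$ is
  ample. Then there is a rational map $F:X\dashrightarrow X$, defined
  over $\Q$ and contracting no curve, with $F^*=M$.
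\end{prop}
\begin{proof}
  Ample classes on $X$ are very ample. Choose distinct smooth
  irreducible curves $C_i\in|MD_i|$, defined over $\Q$, no three of
  which have a common point. For $m\in\Z^2$ the divisor
  $\sum\langle m,n_i\rangle D_i$ of the character $\chi^m$ is
  principal, hence so is $\sum\langle m,n_i\rangle C_i$. Choosing
  equations for $m$ in a basis of $\Z^2$, we get a rational map $F$
  from $X$ to the open torus of $X$ with
  \begin{equation*}
    \operatorname{div}(\chi^m\circ F)=\sum\langle m,n_i\rangle C_i
    \qquad\text{for all }m.
  \end{equation*}
  If $m\ne0$ is orthogonal to $n_i$, then $\chi^m\circ F$ is
  nonconstant on $C_i$: it has a zero or a pole where $C_i$ meets a
  curve $C_j$ with $\langle m,n_j\rangle\ne0$. Thus $F$ maps $C_i$ onto
  $D_i$ with ramification index one.

  Any other irreducible curve $C$ is sent generically into the torus.
  Suppose that it is contracted. Choose a branch of $C$ at a point of
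  $C\cap C_0$, and let $k_i\ge0$ be its intersection multiplicity with
  $C_i$. All the functions $\chi^m\circ F$ are constant on $C$, so
  $\sum k_in_i=0$. But $k_0>0$ and at most one other $k_i$ is nonzero.
  This contradicts the choice of $n_0$. So no curve is contracted, and
  $F^*D_i=C_i$. Since the $D_i$ generate $\Pic X$, we have $F^*=M$.
\end{proof}

\subsection{Placing a recurrence in the Picard group}
\begin{proof}[Proof of the Plane Theorem]
  Give $a_0$ any integer value if it is not already defined. By Fatou's
  lemma the minimal polynomial of $(a_n)_{n\ge0}$ is monic with integer
  coefficients. Let $r$ be its degree and $T$ its companion matrix.
  There are $v\in\Z^r$ and an integral linear form $f$ with
  $a_n=f(T^nv)$. The eigenvalue $\la$ is simple and strictly dominant,
  so
  \begin{equation*}
    \la^{-n}T^n\longrightarrow\eta(\cdot)\,\xi
  \end{equation*}
  for some $\xi\in\R^r$ and some real linear form $\eta$ with
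  $\eta(\xi)=1$. Since $b=f(\xi)\eta(v)$, we may normalize so that
  $\eta(v)=1$ and $f(\xi)=b$.

  Let $X$ be obtained from $\P^2$ by $2r$ successive blowups of torus
  fixed points. Its fan has $2r+3$ rays. Let $\ell$ be the pullback of
  the class of a line, so that $\Pic X=\Z\ell\oplus\ell^\perp$. There
  is a rational ample class $\theta_1$ with $(\theta_1\cdot\ell)=1$ and
  $(\theta_1^2)<1/b$: take it near the class of the pencil of lines
  through the first center. As $(\ell^2)=1>1/b$, the open segment from
  $\ell$ to $\theta_1$ contains an ample class $\theta_0$ with
  \begin{equation*}
    (\theta_0\cdot\ell)=1,\qquad(\theta_0^2)=1/b.
  \end{equation*}
  The class $\ell-\theta_0$ is a real multiple of a rational class.
  Hence $\ell^\perp$ has a $\Z$-basis $\gamma_1,\dots,\gamma_{2r}$ with
  $(\theta_0\cdot\gamma_j)=0$ for $j\le r$.

  Choose a real linear surjection $U:\Pic X\otimes\R\to\ker\eta$
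  vanishing on $\ell,\theta_0,\gamma_1,\dots,\gamma_r$. This is
  possible since the source has dimension $2r+1$ and the target has
  dimension $r-1$. Put
  \begin{equation*}
    W(\gamma)=(\theta_0\cdot\gamma)\,\xi+U(\gamma).
  \end{equation*}
  Then $W(\ell)=W(b\theta_0)=\xi$, and $W(\gamma_j)=0$ for $j\le r$.
  Also $W(\ell-\theta_0)=(1-1/b)\xi\ne0$, so $W$ maps
  $\ell^\perp\otimes\R$ onto $\R^r$.

  For an integer $k\ge0$ define $\pi:\Pic X\to\Z^r$ as follows. Set
  $\pi(\ell)=T^kv$, send $\gamma_1,\dots,\gamma_r$ to the standard
  basis, and for $j>r$ send $\gamma_j$ to a lattice point nearest to
  $\la^kW(\gamma_j)$. Then $\la^{-k}\pi\to W$ as $k\to\infty$, and
  \begin{equation*}
    \Phi:\Pic X\to\Z^r\oplus\Z,\qquad
    \Phi(\gamma)=\bigl(\pi(\gamma),(\gamma\cdot\ell)\bigr)
  \end{equation*}
  is surjective. Fix $k$ so large that
  \begin{itemize}
  \item[(1)] $\eta(\pi D_i)>0$ for every $i$;
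  \item[(2)] some real ample class $\theta$ satisfies
    $\Phi(\theta)=(\la^k\xi,b)$.
  \end{itemize}
  The first condition holds for large $k$ because
  $\eta(WD_i)=(\theta_0\cdot D_i)>0$. For the second, the map
  $\gamma\mapsto(W\gamma,(\gamma\cdot\ell))$ is surjective and sends
  the ample class $b\theta_0$ to $(\xi,b)$. Any nearby linear map
  therefore sends some ample class to $(\xi,b)$.

  Now let $N\to\infty$, and consider the integral map
  \begin{equation*}
    (T^N,fT^{N-k}):\Z^r\to\Z^r\oplus\Z.
  \end{equation*}
  By~(2) it equals $\la^{N-k}\bigl(\eta(\cdot)\Phi(\theta)+o(1)\bigr)$.
  It lifts through $\Phi$ to a homomorphism $\iota:\Z^r\to\Pic X$ with
  \begin{equation*}
    \iota=\la^{N-k}\bigl(\eta(\cdot)\,\theta+o(1)\bigr).
  \end{equation*}
  To see this, split $\Pic X\simeq(\Z^r\oplus\Z)\oplus\ker\Phi$. The
  first component of $\iota$ is prescribed, and we get the second by
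  rounding that of $\la^{N-k}\eta(\cdot)\theta$ to an integral map.

  Set $M=\iota\pi$. By~(1), every $MD_i$ is ample when $N$ is large.
  Let $F$ be given by Proposition~\ref{prop:toric}, and view it as a
  selfmap of $\P^2$. Since $\pi\iota=T^N$, \S\ref{ss:stable} gives, for
  all $n\ge1$,
  \begin{equation*}
    \deg(F^n)=(M^n\ell\cdot\ell)
    =f\bigl(T^{N-k}\,T^{N(n-1)}\,T^kv\bigr)=a_{Nn}.\qedhere
  \end{equation*}
\end{proof}

\begin{rmk}
  Let $\la>1$ be a Perron number, that is, a real algebraic integer
  exceeding the moduli of its other conjugates. The Plane Theorem
  applies to $a_n=2\operatorname{Tr}_{\Q(\la)/\Q}(\la^n)$. Its proof
  shows that all large powers of $\la$ are dynamical degrees of
  algebraically stable maps on a single smooth toric surface, which
  depends only on the degree of $\la$.
\end{rmk}

\end{document}
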